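\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\var}{{\mathbb V}{\rm ar}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Lev}{{\mathcal S}}
\newcommand{\Sa}{{\mathcal S}_{\alpha}}
\newcommand{\bS}{{\bf S}}
\newcommand{\one}{{\bf 1}}
\newcommand{\fxi}{{\mathfrak X}}
\newcommand{\cda}{\overset{\alpha}{\cdot}}
\newcommand{\Vb}{\overleftarrow{V}}
\newcommand{\omin}{\underline{\omega}}
\newcommand{\omax}{\overline{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvlaw}{\stackrel{\rm law}{\longrightarrow}}
\newcommand{\eqlaw}{\stackrel{\rm law}{=}}

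\begin{document}

\title{A mean height for polymers on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Comets, Moreno and Ram\'irez on directed polymers on the complete graph of size $N$. For fixed $N$, the argument rests on one inequality: an average of weights lies between the smallest and the largest. It yields the limiting direction of the transfer matrices, and it controls an explicit mean height of the polymer which is a martingale up to a linear drift. The free energy, the Gaussian fluctuations and the positivity of their variance follow, with no projective metric, no mixing estimate and no result on random matrices.

For stable weights this mean height is the logarithm of the $\alpha$-norm, up to a constant, and the martingale is a random walk. We obtain its large $N$ behavior from two matching variance bounds. We also prove the L\'evy limit and the perturbative theorem, whose statements need to be corrected.
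\end{abstract}

\maketitle

\section{Introduction and results}

A directed polymer is a path weighted by a random environment which is renewed at each step. The model goes back to Huse and Henley \cite{HH85}, its rigorous study to \cite{IS,Bo}, and the theory is surveyed in \cite{SF}. Comets, Moreno and Ram\'irez \cite{CMR} considered it on the complete graph, where it is a positive temperature counterpart of the front model of \cite{BD,CQR}. Their main result is a description of the polymer at large times: there is a free energy, given by an integral against the Furstenberg measure, and the fluctuations are Gaussian and non-degenerate. For one-sided stable weights, all these objects can be computed.

The general part of \cite{CMR} relies on the theory of products of positive random matrices \cite{FK,He,HH08}. It uses a variant of Hilbert's metric, the subadditive ergodic theorem, Hennion's central limit theorem, and his classification of the cases with zero variance. The most direct treatment of i.i.d.\ positive matrices that we know is that of Cuny, Dedecker and Merlev\`ede \cite{CDM}. They combine the same metric with a Lipschitz bound on the norm cocycle to show that certain coupling coefficients decay. They then sum a series to build a martingale, pass from norms to entries, and analyze the degenerate case through spectral radii.

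None of these steps is needed here. We write the martingale in closed form and read its integrability and non-degeneracy from inequality \eqref{eq:key} below. The proof for fixed $N$ takes up Sections \ref{sec:dir} and \ref{sec:free}. Its only outside ingredients are Birkhoff's ergodic theorem and the central limit theorem for stationary martingale differences.

The ideas have precedents. Martingale approximation is due to Gordin \cite{Go}. The closed form is the one found by Benoist and Quint \cite{BQ} for invertible matrices. Most of their work goes into the regularity of the stationary measure which makes the formula meaningful; for our model this takes one line. Our contraction step is a form of Doeblin's argument, whose use for positive matrices is classical \cite{FK,CoNe}. The Laplace transform computation which solves the stable case is that of \cite{CMR}.

We go through all the theorems in the introduction of \cite{CMR}, using the numbering of the version dated November 23, 2017. Theorems 1.1, 1.2, 1.3 and 1.5 there are proved in full. So is Proposition 1.6, after a misprinted constant is fixed. Theorems 1.7 and 1.8 there are not valid in the generality stated. We prove corrected versions and show why the changes are necessary.

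\subsection{The model}

Let $\{\omega_{i,j}(t):1\le i,j\le N,\ t\in\Z\}$ be i.i.d.\ with values in $(0,\infty)$. Write $\theta_s$ for the time shift and $\F_t$ for the $\sigma$-field generated by the weights up to time $t$. Set
$$
\fxi(t)=[\omega_{i,j}(t)]_{i,j},\qquad \Pi(s,t)=\fxi(s+1)\cdots\fxi(t),\qquad \Pi(t)=\Pi(0,t),
$$
an empty product being the identity. The entry $\Pi(t)_{i,j}$ is the total weight of the paths from $i$ to $j$ in $t$ steps. Given $Z_N(0)\in\R_+^N\setminus\{0\}$, deterministic unless we say otherwise, the vector of partition functions is
$$
Z_N(t)=\Pi(t)^*Z_N(0),
$$
where $*$ denotes transposition. Its coordinates are written $Z_N(t,j)$. The line-to-point case is $Z_N(0)=\one=(1,\dots,1)^*$.

For $\alpha>0$ and $z\in\R_+^N\setminus\{0\}$, let $\|z\|_\alpha=(\sum_j z_j^\alpha)^{1/\alpha}$ and $\Psi_\alpha(z)=z/\|z\|_\alpha$. The range of $\Psi_\alpha$ is denoted by $\bar B_\alpha$. We put $A\cda z=\Psi_\alpha(Az)$ and $X_{N,\alpha}(t)=\Psi_\alpha(Z_N(t))$. In the notation for actions, simplices and directions, $\alpha$ is omitted when it equals $1$.

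Finally, let $\omin(t)$ and $\omax(t)$ be the smallest and the largest entry of $\fxi(t)$. Then, coordinate by coordinate,
\begin{equation}\label{eq:key}
\omin(t)\,\one\ \le\ \fxi(t)x,\ \ \fxi(t)^*x\ \le\ \omax(t)\,\one\qquad\text{for all }x\in\bar B .
\end{equation}

\subsection{Large time behavior in a general environment}

The first statement needs no moment assumption.

\begin{teo}\label{thm:dir}
\begin{enumerate}
\item For every $\alpha>0$, $(X_{N,\alpha}(t))_{t\ge0}$ is a time-homogeneous Markov chain.
\item There is an event $\Omega_0$ of probability one on which, for all $s\in\Z$ and $\alpha>0$, the limits
$$
V_\alpha(s)=\lim_{t\to\infty}\Pi(s,t)\cda z,\qquad \Vb_\alpha(s)=\lim_{r\to-\infty}\Pi(r,s)^*\cda z
$$
exist uniformly in $z\in\R_+^N\setminus\{0\}$ and do not depend on $z$. Moreover $V_\alpha(s)=\Psi_\alpha(V_\beta(s))$ for all $\beta>0$, and likewise for $\Vb$.
\item The vectors $V_\alpha(s)$ and $\Vb_\alpha(s)$ have a common law $m_{N,\alpha}$. It is the only invariant law of the chain, and the chain started from it is stationary and ergodic.
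\item We have $V_\alpha(s)=V_\alpha(0)\circ\theta_s$, $\Vb_\alpha(s)=\Vb_\alpha(0)\circ\theta_s$, and
\begin{equation}\label{eq:cov}
\fxi(s)\cda V_\alpha(s)=V_\alpha(s-1),\qquad \fxi(s)^*\cda\Vb_\alpha(s-1)=\Vb_\alpha(s).
\end{equation}
\end{enumerate}
\end{teo}

The proof is in Section \ref{sec:dir}. We come to the central result.

\begin{teo}\label{thm:main}
Assume that the weights are not constant and that $\E|\log\omega_{i,j}|^2<\infty$. There are $v_N\in\R$ and $\sigma_N>0$ such that, for every $Z_N(0)$ and every $j$, as $t\to\infty$,
$$
\frac1t\log Z_N(t,j)\to v_N\quad\text{a.s.},\qquad
\frac{\log Z_N(t,j)-v_Nt}{\sqrt t}\cvlaw\mathcal N(0,\sigma_N^2).
$$
For every $\alpha>0$,
\begin{equation}\label{eq:v}
v_N=\E\log\|\fxi(0)V_\alpha(0)\|_\alpha .
\end{equation}
\end{teo}

The proof is in Section \ref{sec:free}. A moment of order $2+\delta$ is assumed in \cite{CMR}. That order $2$ suffices is known from \cite{He,CDM}.

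Let $P^\omega_{i,T}$ be the probability on paths $(j_0,\dots,j_T)$ with $j_0=i$ which is proportional to $\prod_{s=1}^T\omega_{j_{s-1},j_s}(s)$. The vectors $V$ and $\Vb$ have positive coordinates by \eqref{eq:cov}, so we may define
\begin{gather}\label{eq:p}
p_t(k,\ell)=\frac{\omega_{k,\ell}(t+1)V(t+1,\ell)}{\sum_{\ell'}\omega_{k,\ell'}(t+1)V(t+1,\ell')}
=\frac{\omega_{k,\ell}(t+1)V(t+1,\ell)}{\|\fxi(t+1)V(t+1)\|_1\,V(t,k)},\\
\nu_N(t,j)=\frac{\Vb(t,j)V(t,j)}{\langle\Vb(t),V(t)\rangle}.\nonumber
\end{gather}
The two expressions in \eqref{eq:p} agree by \eqref{eq:cov}.

\begin{teo}\label{thm:path}
On $\Omega_0$ the following hold.
\begin{enumerate}
\item As $T\to\infty$, the finite-dimensional marginals of $P^\omega_{i,T}$ converge to those of the Markov chain started at $i$ with transitions $p_t$.
\item The chain with transitions $p_t$, started at time $s$ with law $\nu_N(s,\cdot)$, has law $\nu_N(t,\cdot)$ at every time $t\ge s$.
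\end{enumerate}
\end{teo}

The proof is in Section \ref{sec:path}.

\subsection{Stable environments}

Fix $\alpha\in(0,1)$, and let $\Sa$ be the law on $(0,\infty)$ with Laplace transform $e^{-\lambda^\alpha}$. Throughout, $\bS=(S_1,\dots,S_N)^*$ has i.i.d.\ coordinates with this law. Recall that it has no atoms and that
\begin{equation}\label{eq:tail}
\P(S_1>y)\sim c_\alpha y^{-\alpha}\quad(y\to\infty),\qquad c_\alpha=\frac1{\Gamma(1-\alpha)} .
\end{equation}
Also $\E S_1^{-p}=\Gamma(p)^{-1}\int_0^\infty u^{p-1}e^{-u^\alpha}du<\infty$ for $p>0$. In particular Theorem \ref{thm:main} applies. Define
$$
\phi_N(t)=\log\|Z_N(t)\|_\alpha,\qquad S_N(t)=\frac{Z_N(t)}{\|Z_N(t-1)\|_\alpha}=\fxi(t)^*X_{N,\alpha}(t-1),
$$
so that
\begin{equation}\label{eq:split}
\log Z_N(t,j)=\phi_N(t-1)+\log S_N(t,j).
\end{equation}
In the next three statements the weights have law $\Sa$.

\begin{teo}\label{thm:stable}
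\begin{enumerate}
\item The variables $S_N(t,j)$, $t\ge1$, $j\le N$, are i.i.d.\ with law $\Sa$, and the two terms on the right of \eqref{eq:split} are independent.
\item From any initial state, $(X_{N,\alpha}(t))_{t\ge1}$ is i.i.d.\ with law $m_{N,\alpha}$.
\item $\phi_N$ is a random walk whose steps have the law of $\Upsilon_N=\log\|\bS\|_\alpha$.
\item $v_N=\E\Upsilon_N$ and $\sigma_N^2=\var\,\Upsilon_N$.
\item $m_{N,\alpha}$ is the law of $\bS/\|\bS\|_\alpha$.
\item The sequence $(V_\alpha(t))_{t}$ is i.i.d.\ with law $m_{N,\alpha}$.
\end{enumerate}
\end{teo}

The proof is in Section \ref{sec:walk}.

\begin{prop}\label{prop:largeN}
As $N\to\infty$,
$$
v_N=\frac{\log N+\log\log N+\log c_\alpha}{\alpha}+o(1),\qquad
\sigma_N^2\sim\frac{\pi^2}{3\alpha^2\log N}.
$$
\end{prop}

The proof is in Section \ref{sec:largeN}. The constant printed in \cite[Proposition 1.6]{CMR} has an extra factor $1/\alpha$; the value in \eqref{eq:tail} is the one reached in the proof there.

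Let $\Lev(\cdot)$ be the L\'evy process with exponent
$\psi(u)=\int_0^\infty(e^{iux}-1-iux\one_{x\le1})\,x^{-2}dx$, and put $\mu(y)=\E[S_1^\alpha;\,S_1^\alpha\le y]$.

\begin{teo}\label{thm:levy}
Let $k_N\to\infty$ be integers with $k_N=o(\log N)$, and let $\gamma_N=\alpha^{-1}\log\big(N\mu(c_\alpha Nk_N)\big)$. Then, in the Skorokhod topology,
\begin{equation}\label{eq:levy}
\frac{\alpha\log N}{k_N}\Big(\phi_N(\lfloor k_N\tau\rfloor)-\phi_N(0)-\gamma_N\lfloor k_N\tau\rfloor\Big)\cvlaw\Lev(\tau).
\end{equation}
\end{teo}

The proof is in Section \ref{sec:levy}. Remark \ref{rmk:levy} shows that the condition $k_N=o(\log N)$, absent from \cite{CMR}, is necessary, and compares the two centerings.

\subsection{Environments close to the stable ones}

Keep the notation $\phi_N$ and $S_N$, and assume only that $\varphi(u)=\E e^{-u\omega_{i,j}}$ satisfies
\begin{equation}\label{eq:close}
1-\varphi(u)\sim u^\alpha\qquad(u\to0^+).
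\end{equation}
Let $U_N(t,x)=N^{-1}\#\{j:\log Z_N(t,j)>x\}$ be the front profile, and let $u_\alpha(x)=\P(S_1>e^x)$.

\begin{teo}\label{thm:pert}
Assume \eqref{eq:close}, fix $t\ge2$ and let $N\to\infty$.
\begin{enumerate}
\item For any sets $K_N\subset\{1,\dots,N\}$ of fixed size $k$, $(S_N(t,j))_{j\in K_N}\cvlaw\Sa^{\otimes k}$.
\item $\sup_x|U_N(t,x+\phi_N(t-1))-u_\alpha(x)|\to0$ in probability.
\end{enumerate}
\end{teo}

The proof is in Section \ref{sec:pert}. In \cite{CMR} the second convergence is stated almost surely. Whether this holds depends on how the different values of $N$ are coupled; see Remark \ref{rmk:as}.

\section{Fixed $N$ and a general environment}

Set $\eps(t)=\omin(t)/\omax(t)$. These variables are i.i.d.\ with values in $(0,1]$.

\subsection{The limiting directions}\label{sec:dir}

\begin{proof}[Proof of Theorem \ref{thm:dir}]
Since $\Psi_\alpha$ is a homeomorphism from $\bar B$ onto $\bar B_\alpha$, it suffices to take $\alpha=1$. Part (1) follows from $X_N(t)=\fxi(t)^*\cdot X_N(t-1)$.

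The set $K_t=\{\Pi(t)\cdot x:x\in\bar B\}$ is compact. It is convex, being the intersection of $\bar B$ with the cone $\Pi(t)\R_+^N$, and it decreases with $t$. Let $A=\Pi(t-1)$ and $x\in\bar B$. By \eqref{eq:key}, $\fxi(t)x=\omin(t)\one+w$ with $w\ge0$. As $\|\cdot\|_1$ is additive on $\R_+^N$,
$$
\Pi(t)\cdot x=\lambda\,(A\cdot\one)+(1-\lambda)\,(A\cdot w),\qquad
\lambda=\frac{\omin(t)\|A\one\|_1}{\|A\fxi(t)x\|_1}\ge\eps(t),
$$
where the second term is absent if $w=0$. By convexity, $K_t\subset\eps(t)(A\cdot\one)+(1-\eps(t))K_{t-1}$. Hence, for the ordinary diameter,
$$
\operatorname{diam}K_t\le(1-\eps(t))\operatorname{diam}K_{t-1}.
$$
The event $\Omega_0=\{\sum_{t>0}\eps(t)=\sum_{t<0}\eps(t)=\infty\}$ is shift invariant and has probability one. On it, $K_t$ shrinks to a single point $V(0)$. Shifting time gives $V(s)$, and the same argument for $\fxi(s)^*,\fxi(s-1)^*,\dots$ gives $\Vb(s)$. This proves (2). Passing to the limit in $\Pi(s-1,t)=\fxi(s)\Pi(s,t)$ and in $\Pi(r,s)^*=\fxi(s)^*\Pi(r,s-1)^*$ proves (4).

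The law of the environment is invariant under shifts, time reversal and transposition, so all the $V(s)$ and $\Vb(s)$ have the same law $m_N$. The vector $\Vb(0)$ is $\F_0$-measurable. By \eqref{eq:cov}, $(\Vb(t))_{t\ge0}$ is therefore a copy of the chain with initial law $m_N$. It is stationary and ergodic because $\Vb(t)=\Vb(0)\circ\theta_t$ and the environment is i.i.d. Finally $\Pi(t)^*\eqlaw\Pi(t)$, so the chain converges in law to $m_N$ from any initial law. This gives uniqueness.
\end{proof}

From \eqref{eq:key} and \eqref{eq:cov} we also get
\begin{equation}\label{eq:lower}
V(t-1,j)\ge\eps(t)/N,\qquad \Vb(t,j)\ge\eps(t)/N .
\end{equation}

\subsection{The mean height and the free energy}\label{sec:free}

We use the following theorem of Billingsley and Ibragimov \cite{Bi,Ib}: if $(D_t)$ is a stationary ergodic sequence of square integrable martingale differences, then $t^{-1/2}\sum_{s=1}^tD_s\cvlaw\mathcal N(0,\E D_1^2)$.

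\begin{proof}[Proof of Theorem \ref{thm:main}]
The variables $\log\omin(t)$, $\log\omax(t)$ and $\log\eps(t)$ are square integrable. Define the \emph{mean height} of $z\in\R_+^N\setminus\{0\}$ and the speed by
$$
H(z)=\E\log\langle z,V(0)\rangle,\qquad v_N=\E\log\|\fxi(0)V(0)\|_1 .
$$
By \eqref{eq:key}, $v_N$ is finite. By \eqref{eq:lower}, $\eps(1)/N\le\langle x,V(0)\rangle\le1$ for $x\in\bar B$, so the deterministic function $H$ is bounded on $\bar B$. It is nondecreasing in each coordinate, $H(\lambda z)=\log\lambda+H(z)$, and $H(\one)=0$. Thus \eqref{eq:key} gives
\begin{equation}\label{eq:H}
\log\omin(t)\le H(\fxi(t)^*x)\le\log\omax(t),\qquad x\in\bar B .
\end{equation}

\smallskip
\noindent\emph{The martingale.} By \eqref{eq:cov},
$$
\langle\fxi(0)^*z,V(0)\rangle=\|\fxi(0)V(0)\|_1\,\langle z,V(-1)\rangle .
$$
Take logarithms and expectations. Since $V(0)$ is independent of $\fxi(0)$ and has the law of $V(-1)$, we find
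\begin{equation}\label{eq:harm}
\E H(\fxi(0)^*z)=v_N+H(z).
\end{equation}
Let $\hat Z(t)=\Pi(t)^*\Vb(0)$, whose direction is $\Vb(t)$, and set
$$
D_t=H(\hat Z(t))-H(\hat Z(t-1))-v_N=H\big(\fxi(t)^*\Vb(t-1)\big)-H\big(\Vb(t-1)\big)-v_N .
$$
The second expression shows that $D_t=D_1\circ\theta_{t-1}$, so $(D_t)$ is stationary and ergodic. It is square integrable by \eqref{eq:H}, and $\E[D_t|\F_{t-1}]=0$ by \eqref{eq:harm}. Put $\sigma_N^2=\E D_1^2$.

\smallskip
\noindent\emph{The limit theorems.} Summing the increments and using the homogeneity of $H$, we get
$$
\log\hat Z(t,j)=v_Nt+\sum_{s=1}^tD_s+H(\Vb(0))-H(\Vb(t))+\log\Vb(t,j).
$$
The vectors $Z_N(1)$ and $\hat Z(1)$ have positive coordinates, so each is at most a finite random multiple of the other. These two inequalities persist under multiplication by positive matrices. With \eqref{eq:lower}, we obtain a finite random variable $C$ such that
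$$
\Big|\log Z_N(t,j)-v_Nt-\sum_{s=1}^tD_s\Big|\le C+|\log\eps(t)|,\qquad t\ge1 .
$$
The $\log\eps(t)$ are identically distributed and integrable, so the right side is $o(t)$ a.s.\ and $o(\sqrt t)$ in probability. Both limits now follow, from Birkhoff's theorem and from the theorem recalled above.

\smallskip
\noindent\emph{The variance is positive.} If $D_1=0$ a.s., then by \eqref{eq:H} the variable $\xi=H(\Vb(0))+v_N$ satisfies
$$
\log\omin(1)\le\xi\le\log\omax(1)\quad\text{a.s.}
$$
The weights are i.i.d.\ and not constant, so there are $0<a<b$ such that $\{\omax(1)\le a\}$ and $\{\omin(1)\ge b\}$ both have positive probability. These events are independent of $\xi$. Hence $\log b\le\xi\le\log a$ a.s., which is absurd.

\smallskip
\noindent\emph{Formula \eqref{eq:v}.} By \eqref{eq:cov},
$$
\log\|\fxi(0)V_\alpha(0)\|_\alpha=\log\|\fxi(0)V(0)\|_1+\log\|V(-1)\|_\alpha-\log\|V(0)\|_\alpha .
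$$
The last two logarithms are bounded and have the same law, so they cancel in expectation.
\end{proof}

\subsection{The infinite polymer}\label{sec:path}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Under $P^\omega_{i,T}$, an initial segment $j_0=i,j_1,\dots,j_t$ has probability
$$
\frac{(\Pi(t,T)\one)(j_t)}{(\Pi(t)\Pi(t,T)\one)(i)}\prod_{s=1}^t\omega_{j_{s-1},j_s}(s)
\ \underset{T\to\infty}{\longrightarrow}\
\frac{V(t,j_t)}{(\Pi(t)V(t))(i)}\prod_{s=1}^t\omega_{j_{s-1},j_s}(s).
$$
By \eqref{eq:cov}, $\Pi(t)V(t)=V(0)\prod_{s=1}^t\|\fxi(s)V(s)\|_1$. The limit is therefore the telescoping product $\prod_{s=1}^tp_{s-1}(j_{s-1},j_s)$, which proves (1). Next, up to factors which do not depend on $\ell$,
$$
\sum_k\nu_N(t,k)p_t(k,\ell)\ \propto\ \sum_k\Vb(t,k)\,\omega_{k,\ell}(t+1)V(t+1,\ell)\ \propto\ \nu_N(t+1,\ell).
$$
Both ends are probability vectors, so they are equal. This proves (2).
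\end{proof}

\section{The solvable case}

In this section the weights have law $\Sa$.

\subsection{The martingale is a random walk}\label{sec:walk}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
For $z\in\bar B_\alpha$, the coordinates of $\fxi(t)^*z$ involve different columns of $\fxi(t)$, and each has Laplace transform $\prod_ie^{-(\lambda z_i)^\alpha}=e^{-\lambda^\alpha}$. The same is true of $\fxi(t)z$, with rows. The law obtained does not depend on $z$. So if $z$ is measurable for a $\sigma$-field $\mathcal G$ independent of $\fxi(t)$, then each of $\fxi(t)^*z$ and $\fxi(t)z$ is a copy of $\bS$ independent of $\mathcal G$.

Take first $z=V_\alpha(t)$ and $\mathcal G=\sigma(\fxi(s):s>t)$. By \eqref{eq:cov}, $V_\alpha(t-1)$ has the law of $\Psi_\alpha(\bS)$ and is independent of $(V_\alpha(s))_{s\ge t}$. This gives (5) and (6).

Take next $z=X_{N,\alpha}(t-1)$ and $\mathcal G=\F_{t-1}$. This gives (1). Parts (2) and (3) follow, because $X_{N,\alpha}(t)=\Psi_\alpha(S_N(t))$ and $\phi_N(t)-\phi_N(t-1)=\log\|S_N(t)\|_\alpha$. Part (4) follows from \eqref{eq:split} and the classical limit theorems for the walk $\phi_N$.
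\end{proof}

\begin{rmk}
Since $V(0)\eqlaw\bS/\|\bS\|_1$ and $\langle z,\bS\rangle\eqlaw\|z\|_\alpha S_1$, we have $H(z)=\log\|z\|_\alpha-\alpha^{-1}\log N$. Up to a constant, the walk $\phi_N$ found in \cite{CMR} is thus the mean height of Section \ref{sec:free}.
\end{rmk}

\subsection{Speed and variance for large $N$}\label{sec:largeN}

Let $Y,Y_1,Y_2,\dots$ be independent copies of $S_1^\alpha$, and write
$$
c=c_\alpha,\qquad W_N=Y_1+\dots+Y_N,\qquad b_N=cN\log N .
$$
Then $\alpha\Upsilon_N\eqlaw\log W_N$, $\P(Y>y)\sim c/y$ and $\E Y^{-1}<\infty$. Sums with this tail also govern the zero temperature model, where the constant $\pi^2/3$ was found \cite{BD,CQR}. The Laplace representation in the next proof is taken from \cite{CMR}, who follow \cite{CN}.

\begin{lem}\label{lem:L1}
$b_N/W_N\to1$ in $L^1$.
\end{lem}

\begin{proof}
Let $g(r)=\E e^{-rY}$. As $r\to0$,
$$
1-g(r)=r\int_0^\infty e^{-ry}\,\P(Y>y)\,dy\sim cr\log(1/r).
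$$
Hence $g(u/b_N)^N\to e^{-u}$ for $u>0$, that is, $W_N/b_N\to1$ in probability. By Scheff\'e's lemma it remains to show that $\E[b_N/W_N]=\int_0^\infty g(u/b_N)^Ndu$ tends to $1$. For large $N$ and $r\le N^{-1/2}$ we have $1-g(r)\ge\frac13cr\log N$, so that $g(r)^N\le e^{-b_Nr/3}$. By dominated convergence, the integral over $u\le b_NN^{-1/2}$ tends to $1$. The rest is at most $b_N\,g(N^{-1/2})^{N-1}\,\E Y^{-1}$, which tends to $0$ by the same bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:largeN}]
Let $F$ be a square integrable function of $Y_1,\dots,Y_N$, and let $F_j$ be any function of these variables other than $Y_j$. Then
$$
\sum_j\var\,\E[F|Y_j]\le\var F\le\sum_j\E(F-F_j)^2 .
$$
The first bound is Bessel's inequality, and the second is the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. With $F=\log W_N$, $F_j=\log(W_N-Y_j)$ and $\Delta=\log(1+Y_N/W_{N-1})$, they read
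\begin{equation}\label{eq:ES}
N\,\var\,\E[\Delta|Y_N]\le\var\log W_N\le N\,\E\Delta^2 .
\end{equation}
We show that the two sides are equivalent. Since $y\,\P(Y>y)$ is bounded and tends to $c$, the function
$$
q(w)=w\,\E\log^2(1+Y/w)=\int_0^\infty\frac{2\log(1+x)}{1+x}\,w\,\P(Y>wx)\,dx
$$
is bounded. As $w\to\infty$ it tends to
$$
c\int_0^\infty\frac{2\log(1+x)}{x(1+x)}\,dx=c\int_0^\infty\frac{2s\,ds}{e^s-1}=\frac{c\pi^2}3 .
$$
Lemma \ref{lem:L1} then gives
$$
b_N\,\E\Delta^2=\E\Big[\frac{b_N}{W_{N-1}}\,q(W_{N-1})\Big]\to\frac{c\pi^2}3 .
$$
For the other side, fix $\lambda>1$. Then $\E[\Delta|Y_N]\ge\P(W_{N-1}\le\lambda b_N)\log(1+Y_N/(\lambda b_N))$, and the probability tends to $1$. Therefore
$$
\liminf_N\ b_N\,\E\big[\E[\Delta|Y_N]^2\big]\ge\frac{c\pi^2}{3\lambda}.
$$
The squared mean is $o(1/b_N)$, because $\log(1+x)\le\frac32x^{2/3}$ gives
$$
\E\Delta\le\tfrac32\,\E Y^{2/3}\,\big(\E W_{N-1}^{-1}\big)^{2/3}=O(b_N^{-2/3}).
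$$
Letting $\lambda\downarrow1$, we see that both sides of \eqref{eq:ES} are equivalent to $\pi^2/(3\log N)$. This is the claim on $\sigma_N^2$. Finally, $\log(W_N/b_N)$ tends to $0$ in probability and its variance tends to $0$. So its mean $\alpha v_N-\log b_N$ tends to $0$ as well.
\end{proof}

\subsection{The L\'evy limit}\label{sec:levy}

We need two classical facts. The first is the stable limit theorem: the tail $\P(Y>y)\sim c/y$ implies
\begin{equation}\label{eq:dom}
\frac{W_n-n\mu(cn)}{cn}\cvlaw\Lev(1).
\end{equation}
This is \cite[Theorem 3.7.2]{Du}, with the norming constant replaced by its equivalent $cn$, which changes the normalized centering by $o(1)$. The second is Skorokhod's theorem \cite[Theorem 16.14]{Ka}: if $k_N\to\infty$ and random walks $R^N$ started at $0$ satisfy $R^N(k_N)\cvlaw\Lev(1)$, then $R^N(\lfloor k_N\,\cdot\rfloor)\cvlaw\Lev(\cdot)$ in the Skorokhod topology. As in \cite{CMR,CQR}, the proof consists in linearizing the logarithm.

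\begin{proof}[Proof of Theorem \ref{thm:levy}]
Write $k=k_N$, $n=Nk$, and
$$
x_l=\frac{\|S_N(l)\|_\alpha^\alpha-N\mu(cn)}{cn},\qquad \delta=\frac{cn}{N\mu(cn)}.
$$
Since $\mu(y)\sim c\log y$, we have $\delta\sim k/\log N\to0$. The left side of \eqref{eq:levy} equals a deterministic factor $1+o(1)$ times $\delta^{-1}\sum_{l\le k\tau}\log(1+\delta x_l)$. The $x_l$ are i.i.d., and $x_1+\dots+x_k$ has the law of the left side of \eqref{eq:dom}. Hence the process $\sum_{l\le k\tau}x_l$ converges to $\Lev(\tau)$.

We have $|\delta^{-1}\log(1+\delta x)-x|\le\delta x^2$ when $|\delta x|\le1/2$. So it suffices to show that $\sum_{l\le kT}x_l^2$ is tight for each integer $T$. Given $L\ge c$, replace by $0$ each of the $nT$ variables $S_N(l,j)^\alpha$ which exceeds $Ln$. This changes nothing, except on an event of probability $O(T/L)$. After the replacement, $x_l$ has mean between $0$ and $NL\,\P(Y>cn)/c=O(L/k)$. Its variance is at most $N\,\E[Y^2;Y\le Ln]/(cn)^2=O(L/k)$. The sum of squares thus has expectation bounded in $N$, and tightness follows.
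\end{proof}

\begin{rmk}\label{rmk:levy}
By Proposition \ref{prop:largeN}, the variance of the left side of \eqref{eq:levy} at $\tau=1$ is equivalent to $\pi^2\log N/(3k_N)$. If $k_N\ne o(\log N)$, it stays bounded along a subsequence. As $\Lev(1)$ has infinite variance, no centering can then give the limit $\Lev$.

The series for the stable density \cite[XVII.6]{Fe} gives $\P(Y>y)=c/y+O(y^{-2})$. Hence, for a constant $\kappa_\alpha$,
$$
\gamma_N=\frac1\alpha\log(c_\alpha N\log N)+\frac{\log k_N+\kappa_\alpha+o(1)}{\alpha\log N}.
$$
This is the rate used in \cite{CMR} except for $\kappa_\alpha$, whose omission adds a linear drift to the limit.
\end{rmk}

\section{Perturbations of the solvable case}\label{sec:pert}

Assume \eqref{eq:close} and let $\Lambda=-\log\varphi$, so that $\Lambda(u)\sim u^\alpha$ as $u\to0$. Fix $s\ge1$ and put $x=X_{N,\alpha}(s-1)$. Given $\F_{s-1}$, the variables $S_N(s,j)$, $j\le N$, are i.i.d.\ with Laplace transform $\exp\{-\sum_i\Lambda(ux_i)\}$. Since $\sum_ix_i^\alpha=1$,
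\begin{equation}\label{eq:Lambda}
\Big|u^{-\alpha}\sum_i\Lambda(ux_i)-1\Big|\le\sup\big\{|r^{-\alpha}\Lambda(r)-1|:\ 0<r\le u\max_ix_i\big\}.
\end{equation}
As in \cite{CMR}, the point is that after one step no coordinate is large.

\begin{lem}\label{lem:flat}
For every $s\ge1$, $\max_jX_{N,\alpha}(s,j)\to0$ in probability.
\end{lem}

\begin{proof}
Write $\xi_j=S_N(s,j)$, so that $X_{N,\alpha}(s,j)^\alpha=\xi_j^\alpha/\sum_i\xi_i^\alpha$. By \eqref{eq:Lambda} and $x_i\le1$, there is $u_0\in(0,1]$, depending only on $\varphi$, such that
$$
u^\alpha/4\le\E[1-e^{-u\xi_j}|\F_{s-1}]\le2u^\alpha,\qquad 0<u\le u_0 .
$$
The upper bound and Markov's inequality give $\P(\xi_j>y)\le4y^{-\alpha}$ for $y\ge1/u_0$. Hence $N^{-1}\max_j\xi_j^\alpha$ is tight.

For $0<\eta<u_0$, the function $h(y)=\int_\eta^{u_0}(1-e^{-uy})u^{-1-\alpha}du$ is bounded, and $h(y)\le Cy^\alpha$ with $C$ depending only on $\alpha$. The lower bound gives $\E[h(\xi_j)|\F_{s-1}]\ge\frac14\log(u_0/\eta)$. By Chebyshev's inequality given $\F_{s-1}$, with probability tending to one,
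$$
\frac CN\sum_j\xi_j^\alpha\ge\frac1N\sum_jh(\xi_j)\ge\frac14\log(u_0/\eta)-1 .
$$
As $\eta$ is arbitrary, $N^{-1}\sum_j\xi_j^\alpha\to\infty$ in probability, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
By Lemma \ref{lem:flat} at time $t-1$ and \eqref{eq:Lambda} at time $t$, the conditional Laplace transform of $S_N(t,1)$ given $\F_{t-1}$ tends to $e^{-u^\alpha}$ in probability. Conditional independence and bounded convergence give (1).

Apply the continuity theorem along subsequences on which the right side of \eqref{eq:Lambda} tends to $0$ a.s. It shows that $\P(S_N(t,1)>e^x|\F_{t-1})\to u_\alpha(x)$ in probability for each $x\in\R$. The empirical frequency $U_N(t,x+\phi_N(t-1))$ is within $N^{-1/2}$ of this conditional probability in $L^2$. This gives (2) for each fixed $x$. Uniformity follows because all these functions are monotone, and $u_\alpha$ is continuous with limits $1$ and $0$.
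\end{proof}

\begin{rmk}\label{rmk:as}
By Skorokhod's representation theorem, the convergence in (2) is almost sure for a suitable coupling of the environments. It can fail when they are independent for different $N$. Take $Z_N(0)=\one$ and weights distributed as $1+S_1$, which satisfy \eqref{eq:close}. Then $Y_j\le S_N(1,j)^\alpha\le1+Y_j$, with $Y_j$ as in Section \ref{sec:largeN}. The event
$$
\Big\{Y_1\ge2b_N\ge\sum_{j=2}^N(1+Y_j)\Big\}
$$
has probability equivalent to $1/(2N\log N)$. By the Borel--Cantelli lemma it occurs for infinitely many $N$. On it $X_{N,\alpha}(1,1)\ge2^{-1/\alpha}$, so $S_N(2,j)>2^{-1/\alpha}$ for every $j$. At $x=-\alpha^{-1}\log2$ we then have $U_N(2,x+\phi_N(1))=1$, whereas $u_\alpha(x)<1$.
\end{rmk}

\end{document}
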